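# Maximal subgroups of special inverse monoids via $G\times\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Kambites classified the groups of units and the maximal subgroups of finitely presented special inverse monoids. We give a short algebraic proof of both classifications from one construction, which makes a group presentation homogeneous by means of one extra letter. No Schützenberger graphs are needed. The proof also shows that every possible group of units occurs in the $E$-unitary case, and it answers a question of Gray and Kambites on finite index subgroups.

## 1. Introduction

An inverse monoid is *special* if it has a presentation $\mathrm{Inv}\langle X\mid w=1\ (w\in W)\rangle$. It is *$E$-unitary* if only idempotents map to the identity of its maximal group image. *Recursively presented* means given by a finite or countable list of generators and a recursively enumerable set of relations. We prove the following.

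**Theorem 1.**

(a) *The groups of units of finitely presented special inverse monoids are exactly the finitely generated recursively presented groups.*

(b) *The maximal subgroups of finitely presented (or of recursively presented) special inverse monoids are exactly the recursively presented groups.*

*Both statements remain true if the monoids are required to be $E$-unitary.*

### Previous work

Apart from the $E$-unitary case of (a), this theorem is due to Gray and Kambites [5]. Finite generation of the group of units goes back to Ivanov, Margolis and Meakin [10, Proposition 4.2]. Gray and Ruškuc [7] had realised $G*H$ as a group of units, for $H$ a finitely generated subgroup of a finitely presented group $G$.

The proof in [5] uses two different constructions.

- For (a), it adds a new generator for each relator of $G$, and three more. It excludes unwanted units by mapping a Schützenberger graph to an infinite graph built recursively from several kinds of "zones".
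- For (b), it uses a monoid with maximal group image $G*F_2$. It obtains $E$-unitarity from a theorem of Stephen on amalgams, and then determines the automorphisms of a Schützenberger graph inside a tree of Cayley graphs.

Dolinka and Gray [2] have since extended (a) by generalising the first construction to right cancellative monoids. I know of no other proofs.

### What is new

We replace both constructions by the presentation (2) below. The difficulty is to impose the relations of $G$ without making its generators into units. We do this by placing the generators at height $1$ in $G\times\mathbb Z$, and bringing only those of the subgroup $H$ down to height $0$. Then $E$-unitarity follows by padding words with the extra letter, and unwanted group elements are excluded by looking at the lowest level of a subset of $G\times\mathbb Z$.

The proof uses no graphs, no folding procedure and no earlier result on special inverse monoids. To my knowledge, the $E$-unitary case of (a) and the two corollaries in Section 5 are also new. The second construction of [5] has a separate application to one-relator monoids, which is not part of the classification and is not treated here.

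Several ideas are borrowed. Realising a group as the stabiliser of a union of cosets, and using an HNN extension to do so, comes from [5]. Encoding a monoid relation $u=v$ as $uv^{-1}=1$ appears in [10] and [1]. Clearing inverses with a central element is familiar from Garside's work on braid groups [3].

### Results used

Besides the elementary facts on inverse monoids recalled in Section 2, we use two classical results of group theory. Both are also used in [5].

- **Higman's theorem** [8]. Every finitely generated recursively presented group embeds in a finitely presented group.
- **Britton's lemma** [11, Chapter IV.2], through two consequences. A group embeds in each of its HNN extensions. If $L\le H$, then $H\cap cHc^{-1}=L$ in the HNN extension $\langle H,c\mid c^{-1}\ell c=\ell\ (\ell\in L)\rangle$.

Any proof of Theorem 1 must use or reprove Higman's theorem. Indeed, the maximal subgroups of a finitely presented $E$-unitary inverse monoid embed in its maximal group image, which is finitely presented.

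## 2. Preliminaries

We use the following basic facts about an inverse monoid $M$; see [4].

- Each $u$ has a unique inverse $u^{-1}$ with $uu^{-1}u=u$ and $u^{-1}uu^{-1}=u^{-1}$. Idempotents commute and are their own inverses.
- Write $u\le v$ if $u=fv$ for some idempotent $f$. This partial order is compatible with multiplication, and $u\le1$ if and only if $u$ is idempotent. Comparable elements have the same image under any homomorphism to a group.
- The maximal subgroup at an idempotent $e$ is $M_e=\{m: mm^{-1}=m^{-1}m=e\}$. The group of units is $M_1$.

If $uv=1$, then $uvu=u$ and $vuv=v$, so $v=u^{-1}$. Thus a right invertible element $u$ satisfies $uu^{-1}=1$, and
$$uv^{-1}=1\quad\Longrightarrow\quad u=v. \tag{1}$$

An *action* of $M$ on a set $Y$ is a monoid homomorphism to the inverse monoid of partial bijections of $Y$, acting on the right. An idempotent $e$ acts as the identity on its domain, and each element of $M_e$ permutes that domain.

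**Lemma 2.** *Let $M=\mathrm{Inv}\langle X\mid w=1\ (w\in W)\rangle$, and let $\theta:M\to N$ be a homomorphism of inverse monoids. Let $Y$ be a set of right invertible elements of $N$ such that $Y\theta(p)\subseteq Y$ for every prefix $p$ of every word in $W$. Then there is an action of $M$ on $Y$ in which each letter $x\in X^{\pm1}$ acts by $y\mapsto y\theta(x)$, defined exactly when $y\theta(x)\in Y$. Each $m\in M$ acts by a restriction of $y\mapsto y\theta(m)$.*

*Proof.* Suppose $y$ and $y\theta(x)$ lie in $Y$. Then $y\theta(x)\theta(x^{-1})y^{-1}=1$, so $y\theta(x)\theta(x^{-1})=y$ by (1). Hence $x$ and $x^{-1}$ define mutually inverse partial bijections. By the hypothesis on prefixes, each $w\in W$ is defined on all of $Y$. Since $\theta(w)=1$, it acts as the identity. ∎

## 3. The construction

Let $H$ be a subgroup of a group $G$. Choose a monoid presentation
$$G=\mathrm{Mon}\langle A\mid r=1\ (r\in R)\rangle$$
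with two properties:

- $A$ is nonempty and has an involution $a\mapsto\bar a$ with $a\bar a\in R$ for all $a\in A$;
- $H$ is generated by a subset $B\subseteq A$ closed under this involution.

To obtain one, take a group presentation whose generators include generators of $H$, treat the inverse letters as new letters $\bar a$, and add the relators $a\bar a$ and $\bar aa$. If $G$ is finitely presented and $H$ is finitely generated, we take $A$ and $R$ finite.

Let $t$ be a new letter, write $|r|$ for the length of $r$, and define
$$
M(G,H)=\mathrm{Inv}\left\langle A,\ t\ \middle|\
\begin{array}{ll}
a\,t\,a^{-1}t^{-1}=1 & (a\in A)\\
r\,t^{-|r|}=1 & (r\in R)\\
b\,t^{-1}\,\bar b\,t^{-1}=1 & (b\in B)
\end{array}\right\rangle. \tag{2}
$$
Here $\bar a$ is a generator in its own right, not to be confused with $a^{-1}$. The presentation is special, and it is finite when $A$ and $R$ are.

For $D\subseteq G$, put $\mathrm{Stab}(D)=\{g\in G: gD=D\}$.

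**Proposition 3.** *The monoid $M=M(G,H)$ is $E$-unitary, and its group of units is isomorphic to $H$. If $D$ is a nonempty finite union of left cosets of $H$, then $\mathrm{Stab}(D)$ is isomorphic to a maximal subgroup of $M$.*

*Proof.* The relations in (2) are respected by
$$\sigma:M\to G\times\mathbb Z,\qquad \sigma(a)=(a,1),\quad \sigma(t)=(1_G,1),$$
so $\sigma$ is a homomorphism. Call the second coordinate the *height*. Call a word *positive* if it lies in $(A\cup\{t\})^*$.

By (1), the first two families of relations give
$$at=ta\quad(a\in A),\qquad r=t^{|r|}\quad(r\in R). \tag{3}$$
The element $at=ta$ is right invertible. Hence so are $a$ and $t$, and so is every positive word.

By the third family, $bt^{-1}$ and $\bar bt^{-1}$ are mutually inverse units for each $b\in B$. Since $\sigma(bt^{-1})=(b,0)$, every element of $H\times\{0\}$ is the image of a unit.

**Step 1. Positive words with the same image under $\sigma$ are equal in $M$.**

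By (3), we may take the words to be $ut^i$ and $vt^j$ with $u,v\in A^*$. They have the same length $l$, and $u=v$ in $G$. So there are words $u=u_0,u_1,\dots,u_k=v$ in $A^*$, each obtained from the previous one by inserting or deleting a word of $R$.

Choose an integer $d$ larger than $l$ and all the $|u_s|$. By (3), the padded words $u_st^{d-|u_s|}$ are all equal in $M$. In particular $ut^it^{d-l}=vt^jt^{d-l}$. Cancelling the right invertible element $t^{d-l}$ gives $ut^i=vt^j$.

**Step 2. If $\sigma(m)$ is the identity, then $m$ is idempotent.**

For each letter $x\in(A\cup\{t\})^{\pm1}$ there is a positive word $q_x$ with $xt^2\le q_x$. This is trivial for positive letters, and for the others we have
$$t^{-1}t^2\le t,\qquad a^{-1}t^2=a^{-1}a\bar a\le\bar a .$$
Write $m=x_1\cdots x_k$ as a product of letters. Since $t$ commutes with positive words,
$$mt^{2k}\ \le\ x_1\cdots x_{k-1}\,t^{2k-2}\,q_{x_k}\ \le\ \cdots\ \le\ q_{x_1}\cdots q_{x_k}.$$
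If $\sigma(m)$ is the identity, the last word has the same image as $t^{2k}$, so it equals $t^{2k}$ by Step 1. Multiplying on the right by $t^{-2k}$ gives $m\le1$.

It follows that $\sigma$ is injective on every subgroup of $M$. It also follows that $M$ is $E$-unitary, because $\sigma$ factors through the maximal group image.

Now write $D=c_1H\cup\dots\cup c_kH$ with the cosets distinct, and let $K=\mathrm{Stab}(D)$. Choose words in $A^*$ representing the elements $c_i^{-1}$, and pad them with $t$'s to a common length $n$. This gives positive words $p_i$ with $\sigma(p_i)=(c_i^{-1},n)$. Define the idempotent
$$e=\prod_{i=1}^k p_i^{-1}p_i .$$
We will show that $\sigma(M_e)=K\times\{0\}$, so that $M_e\cong K$. When $D=H$ we may take $c_1=1_G$ and $p_1$ empty, so that $e=1$ and $K=H$. The claim about units is therefore a special case.

**Step 3. $\sigma(M_e)\subseteq K\times\{0\}$.**

The image of each prefix of a relator in (2) either has positive height or lies in $H\times\{0\}$. Since $DH=D$, Lemma 2 with $\theta=\sigma$ gives an action of $M$ on
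$$Y=(D\times\{0\})\ \cup\ (G\times\mathbb Z_{>0}).$$
Positive words are defined on all of $Y$. So the domain of $p_i^{-1}p_i$, which is the image of $p_i$, is
$$Y\sigma(p_i)=(Dc_i^{-1}\times\{n\})\ \cup\ (G\times\mathbb Z_{>n}).$$
An element $g$ lies in every $Dc_i^{-1}$ if and only if $gD\subseteq D$. This is equivalent to $gD=D$, since both sets consist of $k$ cosets. Hence the domain of $e$ is
$$Z=(K\times\{n\})\ \cup\ (G\times\mathbb Z_{>n}).$$
Let $m\in M_e$ and $\sigma(m)=(g,j)$. As $m$ permutes $Z$, we have $Z\cdot(g,j)=Z$. Comparing the elements of least height gives $j=0$ and $Kg=K$. Thus $g\in K$.

**Step 4. $\sigma(M_e)\supseteq K\times\{0\}$.**

First suppose that $u,v\in M$ have the same image under $\sigma$. By Step 2, $u^{-1}v$ and $uv^{-1}$ are idempotent, and so are their own inverses. Hence
$$w:=uu^{-1}v=uv^{-1}u=vu^{-1}u .$$
This element has the same image as $u$ and $v$, and its first and last expressions give
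$$ww^{-1}=(uu^{-1})(vv^{-1}),\qquad w^{-1}w=(u^{-1}u)(v^{-1}v). \tag{4}$$

Now let $g\in K$. Then $gc_i=c_{\pi(i)}h_i$ for a permutation $\pi$ and elements $h_i\in H$. Choose units $u_i$ with $\sigma(u_i)=(h_i,0)$, and set $m_i=p_{\pi(i)}^{-1}u_ip_i$. Since $p_jp_j^{-1}=1$ for all $j$, we have
$$\sigma(m_i)=(g,0),\qquad m_im_i^{-1}=p_{\pi(i)}^{-1}p_{\pi(i)},\qquad m_i^{-1}m_i=p_i^{-1}p_i .$$
Combining $m_1,\dots,m_k$ one at a time by (4) yields an element $m$ with $\sigma(m)=(g,0)$ and $mm^{-1}=m^{-1}m=e$. ∎

## 4. Proof of Theorem 1

### Every group in (a) occurs

Let $H$ be finitely generated and recursively presented. By Higman's theorem it embeds in a finitely presented group $G$. By Proposition 3, the finitely presented special inverse monoid $M(G,H)$ is $E$-unitary and has group of units $H$.

### Every group in (b) occurs

Let $L$ be recursively presented on generators $\ell_1,\ell_2,\dots$. We first embed $L$ in a finitely generated group by the method of Higman, Neumann and Neumann [9].

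In the free group $F$ on $x,y$, the elements $y_i=x^{-i}yx^i$ freely generate a subgroup. So do the elements $\ell_iy_i$ of $L*F$, since they project to the $y_i$. We can therefore form the successive HNN extensions
$$H=\langle L*F,\ s\mid s^{-1}y_is=\ell_iy_i\ \text{ for all } i\rangle,\qquad
G_0=\langle H,\ c\mid c^{-1}\ell_ic=\ell_i\ \text{ for all } i\rangle .$$
Substituting $\ell_i=s^{-1}y_isy_i^{-1}$ shows that $H$ is generated by $x,y,s$, and that $G_0$ is recursively presented on $x,y,s,c$. By Higman's theorem, $G_0$ embeds in a finitely presented group $G$.

Let $D=H\cup cH$. We claim that its stabiliser in $G$ is $L$. Certainly $L$ fixes both cosets. Conversely, if $gD=D$, then $g$ and $gc$ both lie in $D$. In $G_0$, the exponent sum of $c$ is $0$ on $H$ and $1$ on $cH$. This forces $g\in H$ and $gc\in cH$. Hence $g\in H\cap cHc^{-1}=L$.

By Proposition 3, $L$ is isomorphic to a maximal subgroup of the finitely presented $E$-unitary special inverse monoid $M(G,H)$.

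### No other groups occur

Let $e$ be an idempotent of a recursively presented inverse monoid $M$. Equality of words in $M$ is recursively enumerable, by listing the consequences of the defining relations and the inverse monoid identities. So we can effectively list the words $w_1,w_2,\dots$ that satisfy $ww^{-1}=w^{-1}w=e$. The multiplication table
$$\langle z_1,z_2,\dots\mid z_iz_j=z_k\ \text{ whenever } w_iw_j=w_k \text{ in } M\rangle$$
is then a recursive presentation of $M_e$. If $M_e$ is finitely generated, listing the trivial words in a finite generating set gives a recursive presentation on that set.

Finally, let $M$ be special and finitely presented. We show that $M_1$ is finitely generated. Let $Y$ be the submonoid of $M$ generated by the prefixes of the relators. Its elements are right invertible, so Lemma 2 with $\theta=\mathrm{id}_M$ gives an action of $M$ on $Y$. A unit $u$ is defined on all of $Y$, and in particular at $1$. So $u\in Y$, say $u=q_1\cdots q_k$ with each $q_i$ a prefix of a relator.

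The element $q_k$ is right invertible and has the left inverse $u^{-1}q_1\cdots q_{k-1}$, so it is a unit. Then $q_1\cdots q_{k-1}$ is a unit too, and by induction so is every $q_i$. Thus $M_1$ is generated by those of the finitely many prefixes that are units. ∎

## 5. Two further consequences

In [6], Gray and Kambites proved that every maximal subgroup of an $E$-unitary special inverse monoid has a finite index subgroup that embeds in the group of units. They left open whether every group and finite index subgroup can arise together as a maximal subgroup and the group of units. They can.

**Corollary 4.** *Let $H$ be a finite index subgroup of a group $K$. There is an $E$-unitary special inverse monoid with group of units isomorphic to $H$ and a maximal subgroup isomorphic to $K$. If $K$ is finitely generated and recursively presented, the monoid can be taken finitely presented.*

*Proof.* Apply Proposition 3 with $G$ any group containing $K$, and with $D=K$. If $K$ is finitely generated and recursively presented, then $G$ can be taken finitely presented, and $H$ is finitely generated because it has finite index in $K$. ∎

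Gray and Kambites also gave a finitely presented special inverse monoid having every finite group as a maximal subgroup [5]. Separately, they realised each finite group as a maximal subgroup of a special inverse monoid with trivial group of units [6]. One monoid does both.

**Corollary 5.** *There is a finitely presented $E$-unitary special inverse monoid with trivial group of units in which every finite group occurs as a maximal subgroup.*

*Proof.* The direct sum of the finite symmetric groups is recursively presented. As in Section 4, it embeds in a finitely presented group $G$. Apply Proposition 3 with $H$ trivial, letting $D$ range over the finite subgroups of $G$. ∎

## References

1. I. Dolinka and R. D. Gray, *Prefix monoids of groups and right units of special inverse monoids*, Forum Math. Sigma 11 (2023); arXiv:2304.08084.
2. I. Dolinka and R. D. Gray, *On right units of special inverse monoids*, Adv. Math. (2026), in press; arXiv:2512.15591.
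3. F. A. Garside, *The braid group and other groups*, Quart. J. Math. Oxford 20 (1969), 235–254.
4. M. V. Lawson, *Inverse Semigroups: The Theory of Partial Symmetries*, World Scientific, 1998.
5. R. D. Gray and M. Kambites, *Maximal subgroups of finitely presented special inverse monoids*, J. Eur. Math. Soc. (2025); arXiv:2212.04204.
6. R. D. Gray and M. Kambites, *Subgroups of $E$-unitary and $\mathcal R_1$-injective special inverse monoids*, Math. Z. 311 (2025), article 23; arXiv:2306.17787.
7. R. D. Gray and N. Ruškuc, *On groups of units of special and one-relator inverse monoids*, J. Inst. Math. Jussieu 23 (2024); arXiv:2103.02995.
8. G. Higman, *Subgroups of finitely presented groups*, Proc. Roy. Soc. London Ser. A 262 (1961), 455–475.
9. G. Higman, B. H. Neumann and H. Neumann, *Embedding theorems for groups*, J. London Math. Soc. 24 (1949), 247–254.
10. S. V. Ivanov, S. W. Margolis and J. C. Meakin, *On one-relator inverse monoids and one-relator groups*, J. Pure Appl. Algebra 159 (2001), 83–111.
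11. R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.
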